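\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\let\emptyset\varnothing
\let\epsilon\varepsilon
\let\phi\varphi
\def\S{\mathcal S}
\def\Erg{\mathcal E}
\def\E{\mathbf E}
\def\cl{\operatorname{cl}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the criterion for hypothesis testing for stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-valued sample is drawn from an unknown stationary ergodic process, and one has to decide whether this process lies in a given family $H_0$. The probability of Type~I error must be at most $\alpha$ at every sample size, and Type~II errors must almost surely cease. Ryabko's criterion says that this is possible exactly when the ergodic decomposition of every process in the closure of $H_0$ is concentrated on $H_0$. We give a short proof. It uses the running minimum of the empirical distance to $H_0$; this statistic is monotone, so Dini's theorem provides all the uniformity that is needed. The original theorem also asserts that a particular test, which takes no running minimum, is consistent whenever any test is. We show that this clause is false as stated. We prove it for the modified test in full generality, and for the original test under a convexity condition.
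\end{abstract}
\centerline{\em Keywords: Hypothesis testing, ergodic decomposition, distributional distance, Dini's theorem.}

\section{Introduction}
Suppose that $X_1,\dots,X_n$ are the first symbols of a stationary ergodic process over a finite alphabet, and that we are asked whether the distribution of this process is a member of a family $H_0$. A test is called {\em consistent} if, at each level $\alpha$, it rejects a true $H_0$ with probability at most $\alpha$ whatever the sample size, and almost surely rejects a false $H_0$ for all large $n$. Ryabko \cite{r09} described the families that admit such a test. The purpose of this note is to give a simple proof of his criterion.

\noindent{\bf Prior work.}
For i.i.d.\ data, topological conditions for testability are given in \cite{dp,gk,bsgm}, and sequential tests of power one for weakly compact hypotheses are constructed in \cite{ram}. For ergodic processes, Nobel \cite{nob} gives sufficient conditions for the existence of a test that is eventually correct under both hypotheses. Relations between different notions of consistency are studied by Yao \cite{y1,y2}.

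The criterion considered here is from \cite{r09}, to which our theorem and lemma references point; see also \cite{r12} and \cite[Chapter~5]{r19}. We know of no argument for it other than Ryabko's. His test rejects when the empirical distance from the sample to $H_0$ exceeds a threshold, and the difficulty is to show that the thresholds tend to zero. For this he compares deviation probabilities at two sample sizes by counting subwords \cite[Lemma~2]{r09}, and then argues by contradiction along subsequences of sample sizes and processes.

\noindent{\bf The results.}
We prove the criterion for an arbitrary family of stationary ergodic processes.

\noindent{\bf Theorem.} A family $H_0$ admits a consistent test if and only if, for each process in the closure of $H_0$, almost all of its ergodic components belong to $H_0$.

The new step is to replace the empirical distance by its minimum over all prefixes of the sample. This minimum tends to zero under the hypothesis and stays away from zero under each alternative. Since it is also non-increasing in $n$, the convergence of its expectation is automatically uniform on the compact closure of $H_0$. Neither the counting lemma nor the subsequence argument is needed. The distance, the choice of thresholds and the idea of the proof of necessity are taken from \cite{r09}, but none of the results of that paper is assumed.

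Our formal statement differs from \cite[Theorem~1]{r09} in one respect. That theorem lists, as a third equivalent condition, the consistency of the test {\em without} the running minimum. This clause cannot be proved: Section~\ref{s:ex} gives a family that satisfies the criterion and for which that test fails at every level. We prove the clause with the running minimum inserted. Section~\ref{s:orig}, on which the criterion does not depend, shows that the original test is still valid for the examples of \cite{r09}.

\section{Preliminaries}\label{s:prel}
We follow the notation of \cite{r09}. The alphabet $A$ is finite, and $B_1,B_2,\dots$ is the list of all nonempty words over $A$, ordered by length and then lexicographically. A process is a Borel probability measure $\rho$ on the space $A^\infty$ of sequences $X_1,X_2,\dots$. We write $\E_\rho$ for its expectation, $X_{1..n}$ for $X_1,\dots,X_n$, and $\rho(B)$ for $\rho(X_{1..|B|}=B)$.

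For $|B|\le n$, the frequency $\nu(X_{1..n},B)$ is the fraction of the $n-|B|+1$ windows of length $|B|$ in $X_{1..n}$ that are equal to $B$. For $|B|>n$ it is $0$. The set of stationary processes is $\S$. Its Borel subset $\Erg$ of ergodic processes consists of those $\xi$ for which $\nu(X_{1..n},B)\to\xi(B)$ $\xi$-a.s.\ for every word~$B$.

\begin{definition}[distributional distance]
With $w_i=2^{-i}$, the distributional distance and its empirical version are
$$
d(\xi,\rho)=\sum_{i\ge1}w_i|\xi(B_i)-\rho(B_i)|,\qquad
\hat d(X_{1..n},\rho)=\sum_{i\ge1}w_i|\nu(X_{1..n},B_i)-\rho(B_i)|.
$$
For a nonempty $H\subset\S$, $d(\xi,H)$ and $\hat d(X_{1..n},H)$ are the infima over $\rho\in H$.
\end{definition}
Both take values in $[0,1]$. Convergence in $d$ means convergence of the probability of each word, and $\cl$ denotes closure in this topology. In particular, $\rho\mapsto\E_\rho f(X_{1..n})$ is continuous for every $f:A^n\to\mathbb R$.

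Three textbook facts are used (for the first two, see \cite{gray}).
\begin{itemize}
\item {\bf Compactness.} The metric space $(\S,d)$ is compact.
\item {\bf Ergodic decomposition.} Each $\rho\in\S$ determines a unique Borel probability measure $W_\rho$ on $\S$ such that $W_\rho(\Erg)=1$ and $\rho(R)=\int\mu(R)\,dW_\rho(\mu)$ for all Borel $R\subset A^\infty$. For $\xi\in\Erg$, $W_\xi$ is the point mass at $\xi$.
\item {\bf Dini's theorem.} If continuous functions $f_n$ on a compact space decrease pointwise to $0$, then $\sup f_n\to0$. (The open sets $\{f_n<\epsilon\}$ increase and cover the space, so one of them is the whole space.)
\end{itemize}

A {\bf test} is a family of maps $\chi^\alpha$, $\alpha\in(0,1)$, from words to $\{0,1\}$. The value $1$ means that $H_0$ is rejected.

\begin{definition}[consistency]
A test $\chi$ is consistent for $H_0\subset\Erg$ against $\Erg\setminus H_0$ if, for each $\alpha\in(0,1)$,
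\begin{itemize}
\item[(a)] $\rho(\chi^\alpha(X_{1..n})=1)\le\alpha$ for all $\rho\in H_0$ and all $n$, and
\item[(b)] $\xi(\chi^\alpha(X_{1..n})=1\text{ for all large }n)=1$ for all $\xi\in\Erg\setminus H_0$.
\end{itemize}
\end{definition}
For $H_0=\emptyset$ the criterion is trivial, since one can always reject. From now on $H_0\ne\emptyset$.

\section{Main results}\label{s:main}
Define the statistic and its threshold by
$$
D_n:=\min_{1\le k\le n}\hat d(X_{1..k},H_0),\qquad
\gamma_n:=\min\Big\{r\ge0:\ \sup_{\rho\in H_0}\rho(D_n>r)\le\alpha\Big\}.
$$
The second minimum exists because $D_n$ takes finitely many values. Let
$$
\phi^\alpha(X_{1..n}):=\begin{cases}1&\text{if }D_n>\gamma_n,\\ 0&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{th:main}
For $H_0\subset\Erg$, the following three conditions are equivalent.
\begin{itemize}
\item[(i)] Some test is consistent for $H_0$ against $\Erg\setminus H_0$.
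\item[(ii)] The test $\phi$ is consistent for $H_0$ against $\Erg\setminus H_0$.
\item[(iii)] $W_\rho(H_0)=1$ for every $\rho\in\cl H_0$.
\end{itemize}
\end{theorem}
The proof is in Section~\ref{s:proofs} and can be read now.

The original test $\psi$ of \cite{r09} is given by the same formulas, with $\hat d(X_{1..n},H_0)$ in place of $D_n$ in both the threshold and the decision. (It is written there with $\cl H_0\cap\Erg$ instead of $H_0$. By continuity in $\rho$, this changes neither the distance nor the threshold.)

\section{Examples}\label{s:ex}
Every closed $H_0\subset\Erg$ satisfies (iii). So do the Markov and hidden Markov families treated in \cite{r09}, to which we return in the next section. The following example shows why $\psi$ has to be modified.

\noindent{\bf A family that satisfies (iii), for which $\psi$ fails at every level.}
Take $A=\{0,1\}$. Let $\delta_0$ and $\delta_1$ be the two constant processes, and let $\pi_m$ be the periodic process that repeats the word $0^m1^m$, started at a uniformly random one of its $2m$ phases. All of these are ergodic. Put
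$$
H_0=\{\delta_0,\delta_1,\pi_1,\pi_2,\dots\}.
$$
For $l\le m$ we have $\pi_m(0^l)=\pi_m(1^l)=(m-l+1)/(2m)$, so $\pi_m\to(\delta_0+\delta_1)/2$. This mixture is the only point of $\cl H_0\setminus H_0$, and both of its components lie in $H_0$. Thus (iii) holds.

Fix $\alpha\in(0,1)$ and put $\epsilon=(1-\alpha)/32$. Let $N$ be the number of ones in $X_{1..n}$. Each process in $H_0$ gives the word $B_2=1$ probability $0$, $1/2$ or $1$. Since $w_2=1/4$, the inequality $\hat d(X_{1..n},H_0)\le\epsilon$ forces $N/n$ to be within $4\epsilon$ of one of these three numbers. This leaves at most $16\epsilon n+3$ values of $N\in\{0,\dots,n\}$. Under $\pi_n$, each value of $N$ arises from at most two of the $2n$ phases. Hence, for $n>6/(1-\alpha)$,
$$
\pi_n\big(\hat d(X_{1..n},H_0)\le\epsilon\big)\le16\epsilon+3/n<1-\alpha,
$$
and the threshold of $\psi^\alpha$ exceeds $\epsilon$.

Now let $\xi$ be i.i.d., with $\xi(1)\in(0,1/2)$ so small that $d(\xi,\delta_0)<\epsilon$. Then $\xi\in\Erg\setminus H_0$, while $\hat d(X_{1..n},H_0)\to d(\xi,H_0)<\epsilon$ $\xi$-a.s.\ (Lemma~\ref{l:lim} below). So, with $\xi$-probability~1, the test $\psi^\alpha$ wrongly accepts $H_0$ for all large $n$.

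The step of \cite{r09} that fails is in the proof of its Lemma~2. There the distance from a word to a process $\mu$ is bounded through the average distance from its subwords to $\mu$, and then $\mu$ is replaced by a set $H$. But different subwords can be close to different members of $H$. In our example, nearly every window of a large fixed length in $0^m1^m$ is close to $\delta_0$ or to $\delta_1$, and the same is true of $0^m1^{3m}$, which is far from all of $H_0$.

\section{The original test}\label{s:orig}
The obstacle in the example is that $\cl H_0$ contains one mixture of $\delta_0$ and $\delta_1$ but not the others. When this is excluded, the running minimum can be omitted.

\begin{theorem}\label{th:orig}
Let $H_0$ satisfy (iii). Suppose that for each $\rho\in\cl H_0$ there is a closed convex set $C\subset\cl H_0$ with $W_\rho(C)=1$. Then $\psi$ is consistent.
\end{theorem}

The extra assumption holds if $H_0$ is closed (take $C=\{\rho\}$) or if $\cl H_0$ is convex (take $C=\cl H_0$).

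The theorem also applies to $H_0=F\cap\Erg$, where $F$ is the set of stationary Markov processes of order at most $k$, or of stationary hidden Markov processes with at most $k$ states. Indeed, $F$ is a continuous image of a compact parameter set. Each member of $F$ is a limit of members with positive transition probabilities: mix the law of $k+1$ consecutive symbols, or of two consecutive hidden states, with a little of the uniform law. Hence $\cl H_0=F$. For $\rho\in F$, keep its transition and emission probabilities and let the initial law range over all invariant ones. This gives a closed convex set $C\subset F$ that contains the ergodic components of $\rho$, which correspond to recurrent classes. Both assumptions follow.

\section{Proofs}\label{s:proofs}
One lemma is needed. Its first assertion is the usual consistency of $\hat d$ (compare \cite[Lemma~1]{r09}).

\begin{lemma}\label{l:lim}
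Let $\xi\in\Erg$ and $\emptyset\ne H\subset\S$. With $\xi$-probability 1, the sequence $\hat d(X_{1..n},H)$ converges to $d(\xi,H)$, and its infimum is $0$ if and only if $\xi\in\cl H$.
\end{lemma}
\begin{proof}
By the triangle inequality, $|\hat d(X_{1..n},H)-d(\xi,H)|\le\hat d(X_{1..n},\xi)$. The right-hand side tends to $0$ a.s., since its $i$th term does so and is at most $w_i$.

Words of length $n+1$ have frequency $0$ in $X_{1..n}$, while their probabilities sum to $1$ under any process. Hence $\hat d(X_{1..n},H)\ge\min\{w_i:|B_i|=n+1\}>0$. A convergent sequence of positive numbers has infimum $0$ exactly when its limit is~$0$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{th:main}.}
Clearly (ii) implies (i).

{\em (iii) $\Rightarrow$ (ii).}
Requirement (a) holds by the choice of $\gamma_n$. Let $D_\infty:=\inf_nD_n$. By Lemma~\ref{l:lim}, $D_\infty=0$ a.s.\ under every process in $H_0$. By (iii) and the ergodic decomposition, the same is true under every $\rho\in\cl H_0$. By bounded convergence, the continuous functions $\rho\mapsto\E_\rho D_n$ therefore decrease to $0$ on the compact set $\cl H_0$. Markov's inequality and Dini's theorem give
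$$
\gamma_n\le\alpha^{-1}\sup_{\rho\in H_0}\E_\rho D_n\longrightarrow0 .
$$
If $\xi\in\Erg\setminus H_0$, then $W_\xi(H_0)=0$, so $\xi\notin\cl H_0$ by (iii). By Lemma~\ref{l:lim}, $\xi$-a.s.\ we have $D_\infty>0$, and so $D_n\ge D_\infty>\gamma_n$ for all large $n$. This is (b).

{\em (i) $\Rightarrow$ (iii).}
Let $\chi$ be consistent, fix $\alpha$, and let $R$ be the event that $\chi^\alpha(X_{1..n})=1$ for all large $n$. By continuity, (a) extends to every $\rho\in\cl H_0$, and Fatou's lemma gives $\rho(R)\le\alpha$. By (b), $\xi(R)=1$ for every $\xi\in\Erg\setminus H_0$. It follows that $H_0=\cl H_0\cap\Erg$, which is a Borel set, and that for $\rho\in\cl H_0$
$$
W_\rho(\Erg\setminus H_0)\le\int\mu(R)\,dW_\rho(\mu)=\rho(R)\le\alpha .
$$
Since $\alpha$ is arbitrary, $W_\rho(H_0)=1$.
\qed

\medskip
\noindent{\em Proof of Theorem~\ref{th:orig}.}
We use the subword comparison of \cite{r09}, restricted to convex sets. For $k\le n$, cut $X_{1..n}$ into $q=\lfloor n/k\rfloor$ consecutive blocks $Y_1,\dots,Y_q$ of length $k$ and a remainder. For every word $B$,
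$$
\Big|\nu(X_{1..n},B)-\frac1q\sum_{j=1}^q\nu(Y_j,B)\Big|\le\frac{|B|}k+\frac kn .
$$
This is trivial for $|B|>k$. Otherwise the left-hand side is at most the fraction of windows not contained in a block, which is at most $1-q(k-|B|)/n\le k/n+|B|/k$. Since $\sum_iw_i|B_i|\le\sum_i i2^{-i}=2$, for any $\mu_1,\dots,\mu_q\in\S$ we obtain
$$
\hat d\Big(X_{1..n},\frac1q\sum_j\mu_j\Big)\le\frac1q\sum_j\hat d(Y_j,\mu_j)+\frac2k+\frac kn .
$$

Fix $\epsilon>0$ and $\rho\in\cl H_0$, and let $C$ be the corresponding convex set. If all $\mu_j$ lie in $C$, their average lies in $\cl H_0$. Minimizing over each $\mu_j\in C$ and taking expectations, we get, for every $\rho'\in\S$,
$$
\E_{\rho'}\hat d(X_{1..n},H_0)\le\Big[\E_{\rho'}\hat d(X_{1..k},C)+\frac2k\Big]+\frac kn .
$$
Since $W_\rho(C)=1$, Lemma~\ref{l:lim} shows that $\hat d(X_{1..k},C)\to0$ $\rho$-a.s. So for some $k$ the bracket is less than $\epsilon$ at $\rho'=\rho$, and hence on a neighbourhood of $\rho$. Finitely many such neighbourhoods cover $\cl H_0$. Therefore $\sup_{\rho'\in H_0}\E_{\rho'}\hat d(X_{1..n},H_0)\le2\epsilon$ for all large $n$.

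By Markov's inequality, the thresholds of $\psi^\alpha$ tend to $0$. For $\xi\in\Erg\setminus H_0$, condition (iii) and Lemma~\ref{l:lim} give $\hat d(X_{1..n},H_0)\to d(\xi,H_0)>0$ $\xi$-a.s. This proves (b), and (a) holds by construction.
\qed

\end{document}
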